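# Multipliers of Parseval Gabor frames: arbitrary lattices and arbitrary operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gabor frame multiplier is a bounded operator that maps Parseval Gabor generators to Parseval Gabor generators. Diao, Han and Li characterized the multipliers given by matrix-valued functions, for separable lattices and the minimal number of windows. We characterize them for every lattice in $\mathbb R^{2d}$ and every number of windows. The natural extension of their condition is correct except for one explicit family of non-separable lattices of critical density. There, additional chirp multipliers occur, and we determine all of them. We also classify the multipliers among all bounded operators, a problem left open by Gu and Han.

## 1. Introduction and results

For $\mu=(a,\alpha)$ and $\nu=(b,\beta)$ in $\mathbb R^d\times\mathbb R^d$, put
$$\pi(\mu)f(t)=e^{2\pi i\alpha\cdot t}f(t-a),\qquad c(\mu,\nu)=e^{2\pi i(\alpha\cdot b-\beta\cdot a)}.$$
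Then $\pi(\mu)\pi(\nu)=c(\mu,\nu)\pi(\nu)\pi(\mu)$. Let $\Lambda\subset\mathbb R^{2d}$ be a full-rank lattice of covolume $v$. Its adjoint lattice
$$\Lambda^\circ=\{\mu:\ c(\mu,\lambda)=1\text{ for all }\lambda\in\Lambda\}$$
has covolume $1/v$, and $\Lambda^{\circ\circ}=\Lambda$.

Fix a positive integer $\gamma$ and let $\pi$ act componentwise on $H=L^2(\mathbb R^d;\mathbb C^\gamma)$. Let $\mathcal P$ be the set of *Parseval generators*, that is, of all $G=(g_1,\dots,g_\gamma)\in H$ with
$$\sum_{j=1}^\gamma\sum_{\lambda\in\Lambda}|\langle f,\pi(\lambda)g_j\rangle|^2=\|f\|^2\qquad(f\in L^2(\mathbb R^d)).$$
This set is nonempty exactly when $\gamma\ge v$, which we assume throughout. A *multiplier* is an operator $T\in B(H)$ with $T\mathcal P\subset\mathcal P$. We identify a bounded measurable matrix function with its multiplication operator.

### Previous results

Gu and Han [8] characterized the functions that are multipliers for $d=\gamma=1$ and separable $\Lambda$. They noted that no characterization of general multipliers was known. Li and Han [14] treated several windows for $d=1$, and Li and Diao [13] treated one window for $d=2$. The strongest result I know of is the following.

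**Theorem (Diao–Han–Li [4]).** *Let $\Lambda=A\mathbb Z^d\times B\mathbb Z^d$ and $\gamma=\lceil v\rceil$. A bounded $\gamma\times\gamma$ matrix function $M$ is a multiplier if and only if it is unitary a.e. and, for every $a\in B^{-T}\mathbb Z^d$, the function $M(t)^*M(t-a)$ is scalar and $A\mathbb Z^d$-periodic.*

Its proof rests on simultaneous tilings and packings by two lattices in $\mathbb R^d$, and so on separability.

For general operators, Han and Larson [9] and Ji and Saito [10] studied unitaries preserving complete wandering vectors, which is the analogue of the case $\gamma=v$. Li and Han [15] treated certain frame representations of finite groups.

### Functional multipliers

Let $X$ and $Y$ be the images of $\Lambda$ and $\Lambda^\circ$ under the projection $(a,\alpha)\mapsto a$. These subgroups of $\mathbb R^d$ need not be discrete. Periodicity and invariance are understood up to null sets. Write
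$$D_aM(t)=M(t)^*M(t-a).$$
Call $M$ **standard** if

* (S1) $M(t)^*M(t)=I$ a.e., and
* (S2) for every $a\in Y$, the function $D_aM$ is scalar and $X$-periodic.

For a real $d\times d$ matrix $C$, let $\Sigma_C(a,\alpha)=(a,\alpha+Ca)$. Call $\Lambda$ **exceptional** if $\Lambda\ne\Lambda^\circ$ and $\Sigma_C\Lambda^\circ=\Lambda$ for some symmetric $C$. By Lemma 5.1 below, this is equivalent to
$$v=1,\qquad X=Y,\qquad 2\Lambda^\circ\subset\Lambda\neq\Lambda^\circ .$$

**Theorem A.** *Let $\Lambda$ be any lattice, let $\gamma\ge v$, and let $M$ be a bounded measurable $\gamma\times\gamma$ matrix function.*

*(a) If $\gamma\ge2$ or $\Lambda$ is not exceptional, then $M$ is a multiplier if and only if it is standard.*

*(b) Suppose $\gamma=1$ and $\Lambda$ is exceptional, and fix a symmetric $C$ with $\Sigma_C\Lambda^\circ=\Lambda$. Then $M$ is a multiplier if and only if*
$$M(t)=h(t)\big(1_\Omega(t)+1_{\Omega^c}(t)\,e^{\pi i\,t\cdot Ct}\big),$$
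*where $h$ is standard and $\Omega$ is a measurable $X$-invariant set. Such an $M$ is standard if and only if $\Omega^c$ is null.*

Separable lattices are never exceptional, so (a) contains the theorem of [4]. Exceptional lattices exist exactly in dimensions $d\ge2$ (Section 5). Thus the direct extension of that theorem to all lattices is false, and Theorem A determines exactly how it fails.

### Arbitrary operators

Let $N=\pi(\Lambda^\circ)''\subset B(H)$. This von Neumann algebra has a faithful normal tracial state $\tau$ with $\tau(\pi(\mu))=\delta_{\mu,0}$ for $\mu\in\Lambda^\circ$.

Call $G\in H$ *bounded* if $\|xG\|^2\le K\tau(x^*x)$ for some $K$ and all $x\in N$. For bounded $F,G$, define $[F,G]\in N$ by
$$\tau(x[F,G])=\langle xF,G\rangle\qquad(x\in N).$$
In Gabor terminology, the bounded vectors are the Bessel generators, and $[F,G]$ is $v$ times their mixed frame operator. Call a positive map $\theta:N\to N$ *admissible* if $\tau\circ\theta\le K\tau$ for some $K$.

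**Theorem B.** *Let $T\in B(H)$.*

*(a) Let $\gamma>v$. Then $T$ is a multiplier if and only if it preserves bounded vectors and there is a unital $*$-endomorphism $\theta$ of $N$ such that*
$$[TF,TG]=\theta([F,G])\quad\text{for all bounded }F,G.\tag{1}$$
*In this case $\theta$ is unique and admissible, and $Tx=\theta(x)T$ for $x\in N$. Every admissible unital $*$-endomorphism occurs, and it determines $T$ up to left multiplication by a unitary in $N'$.*

*A unitary $T$ is a multiplier if and only if $x\mapsto TxT^*$ is a $\tau$-preserving automorphism of $N$. In particular, the unitary multipliers form a group.*

*(b) Let $\gamma=v$ and fix $G_0\in\mathcal P$. The multipliers are exactly the operators defined on the dense subspace $NG_0$ by $T(xG_0)=\theta(x)G_1$, where $G_1\in\mathcal P$ and $\theta:N\to N$ is an admissible unital Jordan $*$-homomorphism.*

Formula (4) below constructs all the operators in (a). The main tool is a description of all quadratic identities satisfied by Parseval generators. Put
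$$\mathcal Q=N\ \text{ if }\gamma>v,\qquad \mathcal Q=N+N'\ \text{ if }\gamma=v.$$

**Theorem C.** *For $S\in B(H)$, the function $G\mapsto\langle SG,G\rangle$ is constant on $\mathcal P$ if and only if $S\in\mathcal Q$.*

To my knowledge, Theorem A beyond the separable cases above, Theorem B(a) and Theorem C are new. Theorem B(b) is an application of the Russo–Dye theorem on maps preserving unitaries [17], in the spirit of [9, 10]. It completes the classification and is needed for Theorem A. Theorem B(a) has a matrix antecedent in [7], and the case $\gamma=v$ of Theorem C is related to Goldstein's theorem on orthogonal forms [6].

## 2. Preliminaries

### Three facts from Gabor analysis

**(F1) The commutant theorem.** *$N$ consists of the operators $x\otimes I_\gamma$ with $x\in B(L^2(\mathbb R^d))$ commuting with $\pi(\Lambda)$.*

See, for example, [2, §1]. In particular, a bounded matrix function belongs to $N$ if and only if it is scalar and $X$-periodic. The commutant $N'$ is generated by $\pi(\Lambda)$ and the constant matrices.

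**(F2) The dimension formula.** *$N$ is the twisted group von Neumann algebra of $\Lambda^\circ$, with canonical trace $\tau$. The centre-valued dimension of the $N$-module $H$ is the scalar $r=\gamma/v$.*

This is [5, Theorems 1.3 and 1.4] applied to $\Lambda^\circ$; see also [3, 16].

**(F3) The Wexler–Raz relations.** *$G\in\mathcal P$ if and only if $\langle\pi(\mu)G,G\rangle=v\,\delta_{\mu,0}$ for all $\mu\in\Lambda^\circ$.*

We recall the proof for arbitrary $G\in H$. By Moyal's identity, the function
$$\varphi_f(w)=\sum_{j,\lambda}|\langle \pi(w)^*f,\pi(\lambda)g_j\rangle|^2$$
is integrable on $\mathbb R^{2d}/\Lambda$. Its Fourier coefficients are $v^{-1}\langle\pi(\mu)f,f\rangle\overline{\langle\pi(\mu)G,G\rangle}$, for $\mu\in\Lambda^\circ$. So the relations hold exactly when $\varphi_f=\|f\|^2$ a.e. for every $f$. This is true if $G\in\mathcal P$. Conversely, choose one $w$ that works for a countable dense set of $f$. Parseval's identity then holds on a dense set, and hence everywhere.

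Consequently $\mathcal P=\sqrt v\,\mathcal T$, where
$$\mathcal T=\{\xi\in H:\ \langle x\xi,\xi\rangle=\tau(x)\text{ for all }x\in N\}$$
is the set of *trace vectors*. We work with $\mathcal T$ from now on. It is invariant under the unitaries of $N$, the unitaries of $N'$, and all $\pi(w)$ with $w\in\mathbb R^{2d}$.

### Modules

We use standard dimension theory; see [1] and [5, §2]. Let $\operatorname{ctr}$ be the centre-valued trace and $\operatorname{cdim}$ the centre-valued dimension, and put $\dim=\tau\circ\operatorname{cdim}$. Both dimensions are additive and vanish only on the zero module. For modules of finite dimension, embeddability is equivalent to an inequality of $\operatorname{cdim}$, and isomorphism to equality. The closed submodules of $L^2(N)$ are the spaces $L^2(N)p$, for projections $p\in N$, and $\operatorname{cdim}L^2(N)p=\operatorname{ctr}(p)$.

For bounded $\xi$, the map $R_\xi:x\mapsto x\xi$ extends to $L^2(N)$. The operator $R_\eta^*R_\xi$ is right multiplication by an element of $N$, and this element is $[\xi,\eta]$. We have:

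* $[x\xi,y\eta]=x[\xi,\eta]y^*$ and $[\xi,\xi]\ge0$.
* $[\xi,\eta]=0$ if and only if $\overline{N\xi}\perp\overline{N\eta}$.
* The trace vectors are the bounded vectors with $[\xi,\xi]=1$.
* The map $x\xi\mapsto x[\xi,\xi]^{1/2}$ identifies $\overline{N\xi}$ with $L^2(N)p$, where $p$ is the support projection of $[\xi,\xi]$.

The last property gives
$$[\xi,\xi]\le1\quad\Longrightarrow\quad\dim\overline{N\xi}\ge\tau([\xi,\xi]).\tag{2}$$

A trace vector $\xi$ is separating for $N$, hence cyclic for $N'$. Let $p_\xi\in N'$ be the projection onto $\overline{N\xi}$. The ranges of $p_\xi$ and $1-p_\xi$ have centre-valued dimensions $1$ and $r-1$. If $r>1$, both projections therefore have central support $1$.

If $r=1$, then $H=\overline{N\xi_0}\cong L^2(N)$ for each $\xi_0\in\mathcal T$. In this case $N'=\rho(N)$, where $\rho$ is the $*$-anti-isomorphism given by $\rho(x)y\xi_0=yx\xi_0$. For another trace vector $\xi$, the map $x\xi_0\mapsto x\xi$ extends to a unitary in $N'$. Thus
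$$\mathcal T=\{u\xi_0:\ u\in N\text{ unitary}\}\qquad(r=1).\tag{3}$$

### Three classical theorems

* **Dixmier's approximation theorem** [12, §8.3]. For $x\in N$, the element $\operatorname{ctr}(x)$ lies in the norm-closed convex hull of $\{uxu^*:u\in N\text{ unitary}\}$.
* **The Kadison–Sakai theorem** [18]. Every derivation of a von Neumann algebra is inner.
* **Kadison's theorem** [11, Theorem 10]. A Jordan $*$-automorphism $\theta$ of a von Neumann algebra is the direct sum of a $*$-isomorphism and a $*$-anti-isomorphism. Thus there is a central projection $z$ with $\theta(x)\theta(y)=\theta\big(zxy+(1-z)yx\big)$ for all $x,y$.

## 3. Proof of Theorem C

Elements of $N$ have constant quadratic form on $\mathcal T$ by definition. When $r=1$, so do elements of $N'$, by (3). Conversely, suppose that $\langle S\xi,\xi\rangle$ is constant on $\mathcal T$. The same is then true for $S^*$.

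**The case $r>1$.** Let $\xi\in\mathcal T$ and $p=p_\xi$. For self-adjoint $y\in N'$, differentiate $\langle Se^{isy}\xi,e^{isy}\xi\rangle$ at $s=0$. This gives
$$\langle Sy\xi,\xi\rangle=\langle yS\xi,\xi\rangle,$$
which by linearity holds for all $y\in N'$. Replace $y$ by $(1-p)y$. The right side vanishes because $(1-p)\xi=0$, so
$$\langle y\xi,(1-p)S^*\xi\rangle=0\qquad(y\in N').$$
Since $\xi$ is cyclic for $N'$, we get $(1-p)S^*\xi=0$.

For each unitary $u\in N$, the vector $u\xi$ is a trace vector with the same projection $p$. These vectors span a dense subspace of $pH$, so $(1-p)S^*p=0$. Likewise $(1-p)Sp=0$. Hence $S$ commutes with $p_\xi$ for every $\xi\in\mathcal T$.

In particular, $S$ commutes with $wpw^*=p_{w\xi}$ for every unitary $w\in N'$. By differentiation and linearity, it commutes with $yp-py$ for all $y\in N'$. It therefore commutes with both corners $(1-p)N'p$ and $pN'(1-p)$.

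Because $1-p$ has central support $1$, the span of $N'(1-p)N'$ is weak-$*$ dense in $N'$. So products of the two corners span a weak-$*$ dense subspace of $pN'p$. Exchanging the roles of $p$ and $1-p$ gives the same for $(1-p)N'(1-p)$. Thus $S$ commutes with all of $N'$, and $S\in N$.

**The case $r=1$.** Fix $\xi_0\in\mathcal T$ and projections $e,f\in N$. We claim that
$$\langle Sx\xi_0,y\xi_0\rangle=0\qquad\text{for }x\in eNf,\quad y\in(1-e)N(1-f).$$
By polar decomposition and the spectral theorem, each of these corners is the norm-closed span of its partial isometries. So we may assume that $x$ and $y$ are partial isometries. Then $x+y$ is one too.

As $N$ is finite, there is a partial isometry $w\in N$ from $1-x^*x-y^*y$ onto $1-xx^*-yy^*$. For all unimodular $\zeta,\zeta'$, the element $u=\zeta x+\zeta'y+w$ is unitary. Hence the trigonometric polynomial $\langle Su\xi_0,u\xi_0\rangle$ is constant. Its coefficient of $\zeta\overline{\zeta'}$ is $\langle Sx\xi_0,y\xi_0\rangle$, which proves the claim.

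Thus $(1-e)\rho(1-f)\,S\,e\rho(f)=0$ for all projections $e,f\in N$. Now
$$Se-eS=(1-e)Se-eS(1-e).$$
Expanding in the same way, the commutator of this operator with $\rho(f)$ is a signed sum of four terms of the type just shown to vanish. Projections span a norm-dense subspace of $N$, so $Sx-xS\in\rho(N)'=N$ for all $x\in N$.

By the Kadison–Sakai theorem, there is $s\in N$ with $Sx-xS=sx-xs$ for all $x\in N$. Then $S-s\in N'$. ∎

If $T$ is a multiplier and $x\in N$, then $\langle T^*xT\xi,\xi\rangle=\tau(x)$ for all $\xi\in\mathcal T$. This gives the following.

**Corollary 3.1.** *Every multiplier $T$ satisfies $T^*NT\subset\mathcal Q$. If $r>1$, then also $\tau(T^*xT)=\tau(x)$ for all $x\in N$.*

## 4. Proof of Theorem B

### The case $r>1$

Condition (1) with unital $\theta$ clearly implies $T\mathcal T\subset\mathcal T$.

For the remaining assertions, put $n=\lceil r\rceil\ge2$, $r_1=\dots=r_{n-1}=1$ and $r_n=r-n+1$. By dimension theory there are bounded vectors $\xi_i$ and projections $p_i\in N$ with
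$$H=\bigoplus_{i=1}^n\overline{N\xi_i},\qquad[\xi_i,\xi_j]=\delta_{ij}p_i,\qquad\operatorname{ctr}(p_i)=r_i1 .$$
In particular $\xi_1\in\mathcal T$. Every bounded $\xi$ equals $\sum_i[\xi,\xi_i]\xi_i$, since the difference has zero bracket with each $\xi_j$.

**Step 1: a positive map satisfying (1).** Let $T$ be a multiplier. By Corollary 3.1, $\Phi(y)=T^*yT$ is a positive, $\tau$-preserving map of $N$ into itself. For $x\in N$ with $0\le x\le1$, the functional $y\mapsto\tau(\Phi(y)x)$ is positive and dominated by $\tau$. The Radon–Nikodym theorem therefore gives a positive unital linear map $\theta:N\to N$ with
$$\tau(\Phi(y)x)=\tau(y\theta(x))\qquad(x,y\in N).$$
Taking $y=1$ shows that $\tau\circ\theta\le\|T\|^2\tau$. For bounded $\xi,\eta$ and $y\in N$,
$$\langle yT\xi,T\eta\rangle=\tau(\Phi(y)[\xi,\eta])=\tau\big(y\,\theta([\xi,\eta])\big).$$
Thus $T$ preserves bounded vectors, and (1) holds. Equation (1) determines $\theta$, because $x=[x\xi_1,\xi_1]$.

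**Step 2: $\theta$ is multiplicative.** By (1), the submodules $K_i=\overline{\operatorname{span}}\,(NTN\xi_i)$ are mutually orthogonal. For each unitary $u\in N$, (1) and (2) give
$$\dim K_i\ge\dim\overline{NTu\xi_i}\ge\tau(\theta(up_iu^*)).$$
By Dixmier's theorem, $\dim K_i\ge\tau(\theta(r_i1))=r_i$. Since $\sum r_i=r=\dim H$, equality holds for every $i$.

In particular $\dim K_1=1$. As $T\xi_1$ is a trace vector, it follows that $K_1=\overline{NT\xi_1}$. For $x\in N$, the vector $Tx\xi_1-\theta(x)T\xi_1$ lies in $K_1$ and has zero bracket with $T\xi_1$, so it is zero. Therefore
$$\theta(xy^*)=[Tx\xi_1,Ty\xi_1]=\theta(x)\theta(y)^*,$$
and $\theta$ is a $*$-endomorphism.

For any bounded $\xi$, expanding with (1) now shows that $Tx\xi-\theta(x)T\xi$ has zero bracket with itself. Bounded vectors are dense, so $Tx=\theta(x)T$. With $\eta_i=T\xi_i$, we obtain
$$T\Big(\sum_i x_i\xi_i\Big)=\sum_i\theta(x_i)\eta_i,\qquad[\eta_i,\eta_j]=\delta_{ij}\theta(p_i).\tag{4}$$

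**Step 3: existence and uniqueness of $T$.** Let $\theta$ be any admissible unital $*$-endomorphism. The element $\operatorname{ctr}\theta(up_iu^*)$ does not depend on the unitary $u$. Dixmier's theorem then gives $\operatorname{ctr}\theta(p_i)=r_i1$. Hence $H\cong\bigoplus_iL^2(N)\theta(p_i)$, and there are bounded vectors $\eta_i$ with the brackets in (4).

For $\xi=\sum x_i\xi_i$,
$$\Big\|\sum_i\theta(x_i)\eta_i\Big\|^2=\tau\Big(\theta\Big(\sum_i x_ip_ix_i^*\Big)\Big)\le K\|\xi\|^2 .$$
So (4) defines a bounded operator, and this operator satisfies (1).

By dimension, any family $(\eta_i)$ with these brackets generates $H$ as a module. If $(\eta_i')$ is a second such family, then $\sum y_i\eta_i\mapsto\sum y_i\eta_i'$ extends to a unitary in $N'$. This proves the uniqueness assertion.

**Step 4: unitary multipliers.** If $T$ is a unitary multiplier, then $T^*NT\subset N$ and $TNT^*=\theta(N)\subset N$. So conjugation by $T$ is an automorphism of $N$, and it preserves $\tau$ by Corollary 3.1. The converse follows from the definition of $\mathcal T$. ∎

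### The case $r=1$

Fix $\xi_0\in\mathcal T$. Let $T$ be a multiplier and put $\eta=T\xi_0$. Apply (3) to both $\xi_0$ and $\eta$. It shows that $Tx\xi_0=\theta(x)\eta$ defines a unital linear map $\theta:N\to N$ taking unitaries to unitaries.

This map is bounded, because every contraction is a combination of four unitaries with coefficients of modulus at most $1/2$. For $h=h^*$, expand $\theta(e^{ish})^*\theta(e^{ish})=1$ to second order in $s$. The result is $\theta(h)^*=\theta(h)$ and $\theta(h^2)=\theta(h)^2$. So $\theta$ is a Jordan $*$-homomorphism.

Now let $\theta$ be any unital Jordan $*$-homomorphism of $N$, and let $\eta\in\mathcal T$. The map $\theta$ commutes with the continuous functional calculus of self-adjoint elements. Every unitary in $N$ has the form $e^{ih}$, so $\theta$ preserves unitaries.

Put $\phi=\tau\circ\theta$. For a self-adjoint unitary $s$ we have $\theta(sxs)=\theta(s)\theta(x)\theta(s)$. Hence $\phi(sxs)=\phi(x)$ for all $x$, or equivalently $\phi(sx)=\phi(xs)$ for all $x$. Such $s$ span a norm-dense subspace of $N$, so $\phi$ is tracial. Therefore
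$$\|\theta(x)\eta\|^2=\tfrac12\phi(x^*x+xx^*)=\phi(x^*x).\tag{5}$$
Thus $x\xi_0\mapsto\theta(x)\eta$ is bounded exactly when $\theta$ is admissible. It is then a multiplier by (3). ∎

We need one supplement.

**Lemma 4.1.** *Let $r=1$ and let $T$ be a multiplier. Then $T^*T\in N\cap N'$. If $T$ is unitary, then $T^*NT=zN+(1-z)N'$ for a central projection $z$ of $N$.*

*Proof.* Since $\phi$ is tracial, (5) shows that the quadratic form of $T^*T$ is invariant under the unitaries of $N$ and of $N'=\rho(N)$. This proves the first assertion.

Suppose $T$ is unitary. Then $\theta$ is isometric with dense range for the norm $\|x\|_2=\tau(x^*x)^{1/2}$. We show that it is onto. Let $y\in N$ be a self-adjoint contraction, and choose self-adjoint $x_k$ with $\|\theta(x_k)-y\|_2\to0$. The function $f(s)=\max(-1,\min(s,1))$ is $1$-Lipschitz, so its functional calculus is a $\|\cdot\|_2$-contraction on self-adjoint elements. Hence
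$$\theta(f(x_k))=f(\theta(x_k))\to f(y)=y .$$
The contractions $f(x_k)$ are therefore Cauchy. The unit ball of $N$ is $\|\cdot\|_2$-complete, so they converge to some $x\in N$, and $\theta(x)=y$.

Kadison's theorem now gives a central projection $z$ with
$$\theta(x)Ty\xi_0=\theta(x)\theta(y)\eta=T\big(zx+(1-z)\rho(x)\big)y\xi_0\qquad(x,y\in N).$$
Thus $T^*\theta(x)T=zx+(1-z)\rho(x)$, which proves the second assertion. ∎

## 5. Exceptional lattices

By the structure theorem for closed subgroups of $\mathbb R^d$, we can write
$$\overline Y=W\oplus\mathbb Ze_1\oplus\dots\oplus\mathbb Ze_k,$$
where $W$ is a linear subspace and the $e_i$ are linearly independent modulo $W$.

**Lemma 5.1.** *If $v=1$, the following are equivalent.*

1. *$\Sigma_C\Lambda^\circ=\Lambda$ for some symmetric $C$.*
2. *$X=Y$ and $2\Lambda^\circ\subset\Lambda$.*
3. *For each $\mu\in\Lambda^\circ$ there is a continuous function $\kappa_\mu:\mathbb R^d\to\mathbb C$ such that $c(\mu,\nu)=\kappa_\mu(b)\in\{\pm1\}$ for all $\nu=(b,\beta)\in\Lambda^\circ$.*

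*Proof.* (1)⇒(2). Clearly $X=Y$. For $\mu=(a,\alpha)$ and $\nu=(b,\beta)$ in $\Lambda^\circ$, the identity $c(\Sigma_C\mu,\nu)=1$ says that $c(\mu,\nu)=e^{-2\pi i\,Ca\cdot b}$. This is symmetric in $\mu,\nu$. Since also $c(\nu,\mu)=c(\mu,\nu)^{-1}$, we get $c(\mu,\nu)^2=1$. Thus $2\Lambda^\circ\subset\Lambda$.

(2)⇒(3). The inclusion gives $c=\pm1$ on $\Lambda^\circ\times\Lambda^\circ$. Given $\mu=(a,\alpha)\in\Lambda^\circ$, choose $(a,\alpha')\in\Lambda$ and put $\kappa_\mu(b)=e^{2\pi i(\alpha-\alpha')\cdot b}$.

(3)⇒(1). By continuity, $\kappa_\mu$ restricts to a $\{\pm1\}$-valued character of $\overline Y$, so it is trivial on $W$. Thus $c(\mu,\nu)$ depends on $\nu$ only through the class of $b$ modulo $W$. Being real, $c$ is symmetric on $\Lambda^\circ$, so the same holds for $\mu$.

The dense subgroup $Y$ maps onto the discrete group $\overline Y/W\cong\mathbb Z^k$. Hence $c$ descends to a symmetric $\{\pm1\}$-valued bicharacter on this group. Write its value at $(e_i,e_j)$ as $e^{2\pi i\varepsilon_{ij}}$, with $\varepsilon_{ij}=\varepsilon_{ji}\in\{0,\tfrac12\}$. Choose linear forms $\ell_i$ on $\mathbb R^d$ that vanish on $W$ and satisfy $\ell_i(e_j)=\delta_{ij}$. Define a symmetric $C$ by
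$$Ca\cdot b=\sum_{i,j}\varepsilon_{ij}\ell_i(a)\ell_j(b).$$
For $\mu,\nu\in\Lambda^\circ$ we get $c(\Sigma_C\mu,\nu)=c(\mu,\nu)^2=1$. So $\Sigma_C\Lambda^\circ\subset\Lambda$. Both lattices have covolume $1$, so they are equal. ∎

Condition (1) itself forces $v=1$, since $\det\Sigma_C=1$. This proves the criterion stated in the introduction.

If $d=1$ and $v=1$, then $\Lambda^\circ=\Lambda$. If $\Lambda=A\mathbb Z^d\times B\mathbb Z^d$, then $\Lambda^\circ=B^{-T}\mathbb Z^d\times A^{-T}\mathbb Z^d$, and $X=Y$ again forces $\Lambda^\circ=\Lambda$. So lattices in $\mathbb R^2$ and separable lattices are never exceptional.

**Example 5.2.** Let $d\ge2$ and $Rn=(n_2/2,0,\dots,0)$. Consider
$$\Lambda=\{(n,m+Rn):n,m\in\mathbb Z^d\},\qquad\Lambda^\circ=\{(n,m+R^Tn):n,m\in\mathbb Z^d\}.$$
These lattices are distinct. Since $2R^T$ is an integer matrix, $C=R+R^T$ satisfies $\Sigma_C\Lambda^\circ=\Lambda$. So $\Lambda$ is exceptional.

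By Theorem A(b), $q(t)=e^{\pi it_1t_2}$ is a multiplier for $\gamma=1$. For $a=(1,0,\dots,0)$, however, $D_aq(t)=e^{-\pi it_2}$ is not periodic under $X=\mathbb Z^d$.

## 6. Proof of Theorem A

For $\mu=(a,\alpha)$, a direct computation gives
$$M^*\pi(\mu)M=(D_aM)\,\pi(\mu).\tag{6}$$

**Lemma 6.1.** *Suppose that $M$ satisfies (S1). Then $M$ is standard if and only if $M^*NM\subset N$. It is a multiplier if and only if $M^*NM\subset\mathcal Q$.*

*Proof.* The first assertion follows from (6) and (F1), since $\pi(\Lambda^\circ)$ spans a weak-$*$ dense subspace of $N$. Necessity in the second assertion is Corollary 3.1.

For sufficiency, let $\mu=(a,\alpha)\in\Lambda^\circ$. By Theorem C, $\langle\pi(\mu)M\xi,M\xi\rangle$ has a constant value $s_\mu$ for $\xi\in\mathcal T$. Replace $\xi$ by the trace vector $\pi(0,\omega)\xi$. As $M$ commutes with modulations, we obtain $s_\mu=e^{-2\pi i\omega\cdot a}s_\mu$ for all $\omega$. Hence $s_\mu=0$ if $a\ne0$. If $a=0$, then (S1) gives $s_\mu=\tau(\pi(\mu))$. Thus $s_\mu=\delta_{\mu,0}$, and $M\xi\in\mathcal T$. ∎

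In particular, every standard $M$ is a multiplier.

**Step 1: every functional multiplier satisfies (S1).** Let $M$ be a multiplier and $k=M^*M$. By Corollary 3.1 if $r>1$, and by Lemma 4.1 if $r=1$, we have $k\in N$. So $k$ is a scalar function, and $k^2=M^*kM$. For $\xi\in\mathcal T$, the vector $M\xi$ is also a trace vector. Hence
$$\tau(k)=\|M\xi\|^2=1,\qquad\tau(k^2)=\langle kM\xi,M\xi\rangle=\tau(k)=1 .$$
Therefore $\tau((k-1)^2)=0$, and $k=1$.

Together with Lemma 6.1, this proves Theorem A when $\gamma>v$.

In Steps 2–4, assume that $\gamma=v$ and that $M$ is a multiplier which is not standard. It is unitary by Step 1. Lemmas 4.1 and 6.1 give
$$\mathcal A:=M^*NM=zN+(1-z)N'\not\subset N.\tag{7}$$

**Step 2: $z$ is an indicator function.** By (7), $z\ne1$. Also $N$ is not abelian, since otherwise $N'=\rho(N)=N$. So $c(\mu,\nu)\ne1$ for some $\mu,\nu\in\Lambda^\circ$. For every nonzero central projection $e$ of $N$, the elements $e\pi(\mu)$ and $e\pi(\nu)$ then fail to commute. Thus neither $eN$ nor $eN'=\rho(eN)$ is abelian.

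It follows that $z$ is the largest central projection $e$ of $N$ with $e\mathcal A\subset N$. Indeed, for such an $e$, the algebra $e(1-z)N'$ lies in $N\cap N'$ and is abelian, so $e(1-z)=0$.

Conjugation by a modulation preserves $N$ and fixes $M$, so it also preserves $\mathcal A$. By the characterization just given, it fixes $z$. An operator on $L^2(\mathbb R^d)$ commuting with all modulations is a multiplication operator. By (F1), therefore, $z=1_\Omega I_\gamma$ for a measurable set $\Omega$, and $\Omega^c$ has positive measure. Since $z$ commutes with $\pi(\Lambda)$ and $\pi(\Lambda^\circ)$, the set $\Omega$ is invariant under $X$ and $Y$.

**Step 3: $\gamma=v=1$.** Every constant matrix $U$ lies in $N'$. By (7), $1_{\Omega^c}MUM^*\in N$. So $M(t)UM(t)^*$ is scalar for a.e. $t\in\Omega^c$, and hence $U$ is scalar. This forces $\gamma=1$.

**Step 4: $\Lambda$ is exceptional.** Let $\mu=(a,\alpha)$ and $\nu=(b,\beta)$ lie in $\Lambda^\circ$. By (6) and (7), the operator $1_{\Omega^c}(D_aM)\pi(\mu)$ commutes with $\pi(\nu)$. This says that, for a.e. $t\in\Omega^c$,
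$$c(\mu,\nu)=D_aM(t-b)\,\overline{D_aM(t)}=M(t)\,\overline{M(t-a)}\;\overline{M(t-b)}\,M(t-a-b).$$
The last expression is symmetric in $a$ and $b$, so $c(\mu,\nu)=\pm1$.

Choose $E\subset\Omega^c$ of finite positive measure. The function
$$\kappa_\mu(b)=\frac1{|E|}\int_E D_aM(t-b)\,\overline{D_aM(t)}\,dt$$
is continuous on $\mathbb R^d$ and satisfies condition (3) of Lemma 5.1. Moreover $\Lambda\ne\Lambda^\circ$, because $c$ is nontrivial on $\Lambda^\circ\times\Lambda^\circ$. So $\Lambda$ is exceptional. This completes the proof of (a).

**Step 5: proof of (b).** Let $\gamma=1$, let $\Lambda$ be exceptional, and let $C$ be as in the statement. Put $q(t)=e^{\pi i\,t\cdot Ct}$. Then $q\pi(\mu)q^*$ is a unimodular multiple of $\pi(\Sigma_C\mu)$. By (F1), $qNq^*=N'$, and taking commutants gives $qN'q^*=N$.

Let $\Omega$ be $X$-invariant. Since $X=Y$, the projection $z=1_\Omega$ is central in $N$. The unimodular function $m=1_\Omega+1_{\Omega^c}q$ satisfies
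$$m^*Nm=zN+(1-z)N'.\tag{8}$$
By Lemma 6.1, $m$ is a multiplier. So is $hm$ for every standard $h$.

Conversely, a standard $M$ has this form with $\Omega=\mathbb R^d$. If $M$ is a multiplier that is not standard, take $\Omega$ from Step 2 and put $h=M\overline m$. By (7) and (8), $h^*Nh=m\mathcal Am^*=N$. So $h$ is standard by Lemma 6.1.

Finally, the standard scalar functions form a group, so $hm$ is standard exactly when $m$ is. By (8), this means $(1-z)N'\subset N$. Since $v=1$ and $\Lambda\ne\Lambda^\circ$, we have $\Lambda^\circ\not\subset\Lambda$, so $c$ is nontrivial on $\Lambda^\circ\times\Lambda^\circ$. As in Step 2, the inclusion then holds only when $z=1$. ∎

## 7. Generic lattices

For most lattices, Theorem A leaves only the obvious functional multipliers.

**Corollary 7.1.** *Suppose that $X$ and $Y$ are dense in $\mathbb R^d$. This holds for $\Lambda=L\mathbb Z^{2d}$ for almost every $L\in GL_{2d}(\mathbb R)$. Then for every $\gamma\ge v$, the functional multipliers are exactly the functions $e^{2\pi i\omega\cdot t}U$, with $\omega\in\mathbb R^d$ and $U$ a constant unitary matrix.*

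*Proof.* The group $X$ is dense unless the span of the first $d$ rows of $L$ contains a nonzero integer vector. This excludes a null set of matrices. The same holds for $Y$, since $\Lambda^\circ=JL^{-T}\mathbb Z^{2d}$, where $J$ is the standard symplectic matrix.

If $\Lambda$ were exceptional, density of $Y$ would force $\kappa_\mu\equiv1$ in Lemma 5.1. This would give $\Lambda^\circ\subset\Lambda$ and then, as $v=1$, the contradiction $\Lambda^\circ=\Lambda$. So every functional multiplier $M$ is standard.

As $X$ is dense, (S2) gives $M(\cdot-a)=\lambda_aM$ for $a\in Y$, with unimodular constants $\lambda_a$. Translation is continuous in $L^1_{\rm loc}$, so this identity extends to all $a\in\mathbb R^d$, and $a\mapsto\lambda_a$ is a continuous character. Write $\lambda_a=e^{-2\pi i\omega\cdot a}$. Then $e^{-2\pi i\omega\cdot t}M(t)$ is translation invariant, hence constant. Conversely, all the listed functions are standard. ∎

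## References

1. C. Anantharaman and S. Popa, *An Introduction to II₁ Factors*, book manuscript.
2. R. Balan, D. Dutkay, D. Han, D. Larson and F. Luef, *A duality principle for groups II: Multi-frames meet super-frames*, arXiv:1812.03019.
3. B. Bekka, *Square integrable representations, von Neumann algebras and an application to Gabor analysis*, J. Fourier Anal. Appl. 10 (2004), 325–349.
4. Y. Diao, D. Han and Z. Li, *Gabor single-frame and multi-frame multipliers in any given dimension*, arXiv preprint (2020); J. Funct. Anal. 280 (2021).
5. U. Enstad, *The density theorem for projective representations via twisted group von Neumann algebras*, arXiv:2103.14467.
6. S. Goldstein, *Stationarity of operator algebras*, J. Funct. Anal. 118 (1993), 275–308.
7. R. Grone, *The invariance of partial isometries*, Indiana Univ. Math. J. 28 (1979), 445–449.
8. Q. Gu and D. Han, *Functional Gabor frame multipliers*, J. Geom. Anal. 13 (2003), 467–478.
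9. D. Han and D. Larson, *Wandering vector multipliers for unitary groups*, Trans. Amer. Math. Soc. 353 (2001), 3347–3370.
10. G. Ji and K.-S. Saito, *On wandering vector multipliers for unitary groups*, Proc. Amer. Math. Soc. 133 (2005), 3263–3269.
11. R. V. Kadison, *Isometries of operator algebras*, Ann. of Math. 54 (1951), 325–338.
12. R. V. Kadison and J. R. Ringrose, *Fundamentals of the Theory of Operator Algebras*, Vol. II, Academic Press, 1986.
13. Z. Li and Y. Diao, *Gabor functional multiplier in the higher dimensions*, arXiv:2007.13623.
14. Z. Li and D. Han, *Functional matrix multipliers for Parseval Gabor multi-frame generators*, Acta Appl. Math. 160 (2019).
15. Z. Li and D. Han, *Frame vector multipliers for finite group representations*, Linear Algebra Appl. 519 (2017), 191–207.
16. M. A. Rieffel, *Projective modules over higher-dimensional non-commutative tori*, Canad. J. Math. 40 (1988), 257–338.
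17. B. Russo and H. A. Dye, *A note on unitary operators in C\*-algebras*, Duke Math. J. 33 (1966), 413–416.
18. S. Sakai, *Derivations of W\*-algebras*, Ann. of Math. 83 (1966), 273–279.
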